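\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{Sharp Constants in Tur\'an's Power Sum Problem with a Bounded Number of Extra Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharp asymptotic lower bounds for the first $n+m$ power sums of $n$ complex numbers are obtained, for fixed $m$ and large $n$. For numbers of modulus at least one, Tur\'an showed that the best constant is $1$ when $m=0$. We show that for $m\geq1$ it is asymptotically at least $\sqrt m+1/(1+\sqrt m)$, and that it converges to this value if and only if a cyclic projective plane of order $m$ exists. This determines the limit for $m=1$, where it is $3/2$, and for every prime power $m$. For numbers on the unit circle we show that the limit is $m+1$ for every $m$, even if any fixed number of initial power sums is disregarded. In particular, the sharp constant in the unimodular case of Erd\H{o}s's problem on the exponents $2,\ldots,n+1$ is $2$. Comparisons with the classical Fej\'er kernel bound are given, together with consequences for Vandermonde frames and equal weight quadrature.
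\end{abstract}

\section{Introduction}
Lower bounds for sums of powers of complex numbers are the basis of Tur\'an's method, which has been applied to the zeros of the zeta function, the distribution of primes, gap theorems, differential equations and the numerical solution of algebraic equations~\cite{turan,montgomery}. The extremal problems behind these bounds are easy to state, but few of them have been solved with the right constant.

The power sums of $z_1,\ldots,z_n$ are
\begin{equation}\label{sums}
 s_k=z_1^k+\cdots+z_n^k .
\end{equation}
We will consider two of the standard normalizations: $|z_j|\geq1$ for all $j$, and $|z_j|=1$ for all $j$. Tur\'an's problem is to find how small $\max_{1\leq k\leq N}|s_k|$ can be. For $N<n$ the answer is $0$, and for $N=n$ Tur\'an proved that it is $1$~\cite{turan}.

Other exact values are known when $N$ is close to $n^2$. Andersson~\cite{and07} showed, using a construction of Fabrykowski~\cite{fab}, that the value for $N=n^2-n$ is $\sqrt{n-1}$ when $n-1$ is a prime power. Lower bounds for intermediate ranges are given in~\cite{and96} and~\cite[Ch.~5]{montgomery}. Much less is known just above Tur\'an's range, where $N=n+m$ with $m$ fixed. Deleting $m+1$ vertices from a regular $(n+m+1)$-gon gives the upper bound $m+1$. On the unit circle, the Fej\'er kernel gives the lower bound $\sqrt{m+1}-o(1)$. To our knowledge, the correct constant has not been found for any $m\geq1$, under either normalization.

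A related problem of Erd\H{o}s~\cite[Problem 7.3]{hayman} concerns the exponents $2,\ldots,n+1$, so that $s_1$ is left free. He asked whether these power sums can all be exponentially small when $|z_j|\geq1$. A negative answer was recently given by Luo, Yang and Zhu~\cite{lyz}, and Tan, Wang, Huang and Chen~\cite{twhc} obtained a quantitative subexponential lower bound.

In this paper we will see that the two normalizations have quite different answers. For $|z_j|\geq1$, the constant is asymptotically at least
\begin{equation}\label{phi}
 \Phi(m)=\sqrt m+\frac{1}{1+\sqrt m},
\end{equation}
and whether this is the limit depends on the arithmetic of $m$: it is so precisely when there is a perfect difference set of order $m$. On the unit circle, the polygon with deleted vertices turns out to be asymptotically optimal for every $m$. This stays true when the first power sums are free, and so gives the sharp constant in the unimodular case of Erd\H{o}s's problem.

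Section~\ref{sec:background} collects notation and elementary facts. Section~\ref{sec:results} states the results, first outside and then on the unit circle. Section~\ref{sec:discussion} compares the results and methods with earlier work, and Section~\ref{sec:applications} gives some applications. The proofs are in the appendices.

\section{Power sum background essentials}\label{sec:background}
Throughout, $m$ is a fixed integer, $\T$ is the unit circle, and
\[
 N=n+m,\qquad d=m+1,\qquad q=\sqrt m,\qquad v=m^2+m+1 .
\]
Limits are taken as $n\to\infty$, and implied constants may depend on $m$. In this notation $\Phi(m)=(d+q)/(q+1)$.

\begin{definition}
For $\ell,m\geq0$, put
\[
 E(n,m)=\inf_{|z_j|\geq1}\ \max_{1\leq k\leq n+m}|s_k|,\qquad
 U_\ell(n,m)=\inf_{|z_j|=1}\ \max_{\ell<k\leq n+m}|s_k| .
\]
\end{definition}

The $(N+1)$-th roots of unity have vanishing power sums for $1\leq k\leq N$. Removing $d$ of them shows that
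\begin{equation}\label{trivial}
 E(n,m)\leq m+1,\qquad U_\ell(n,m)\leq m+1 .
\end{equation}
We pass between numbers and power sums by means of the power series identity
\begin{equation}\label{newton}
 P(t)=\prod_{j=1}^n(1-z_jt)=\exp\Big(-\sum_{k\geq1}\frac{s_k}{k}t^k\Big).
\end{equation}

\begin{definition}
A perfect difference set of order $m\geq1$ is a set of $m+1$ residues modulo $v$ such that every nonzero residue is the difference of exactly one ordered pair of them.
\end{definition}

Such sets correspond to cyclic projective planes of order $m$, with the triangle counted as the plane of order $1$. They exist for $m=1$ and for all prime powers~\cite{singer}. They fail to exist for infinitely many $m$, starting with $m=6$~\cite{bruck}. By Fourier inversion modulo $v$, the residues $e_0,\ldots,e_m$ form a perfect difference set if and only if the numbers $x_j=\exp(2\pi ie_j/v)$ satisfy
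\begin{equation}\label{flat}
 |x_0^k+\cdots+x_m^k|=q\quad\mbox{whenever } v\nmid k .
\end{equation}

\begin{definition}
With $H_N=\sum_{k=1}^N1/k$, the logarithmic average of a sequence $(y_k)$ is $\av{y}=H_N^{-1}\sum_{k=1}^N y_k/k$.
\end{definition}

Two classical facts will be used. The first is Young's inequality $\sum_{k=1}^N\cos(k\theta)/k\geq-1$~\cite{young}, that is,
\begin{equation}\label{young}
 \re\av{x^k}\geq-1/H_N\quad\mbox{for all }x\in\T .
\end{equation}
The second is the following form of Dirichlet's principle.

\begin{lemma}\label{lem:dirichlet}
For $r\geq1$ and $\epsilon>0$ there is an integer $J=J(r,\epsilon)$ such that, for all $x_1,\ldots,x_r\in\T$ and all $i\geq1$, at least $i$ of the integers $1\leq k\leq iJ$ satisfy $\max_j|x_j^k-1|\leq\epsilon$.
\end{lemma}

Indeed, divide $\T^r$ into $J$ cells of diameter at most $\epsilon$. One cell contains $(x_1^k,\ldots,x_r^k)$ for $i+1$ values of $k\in[0,iJ]$, and we subtract the least of these values from the others.

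\section{Statement of main results}\label{sec:results}

\subsection{Numbers of modulus at least one}

\begin{theorem}\label{thm:ext}
Let $m\geq1$.
\begin{enumerate}
\item $E(n,m)\geq\Phi(m)-O(\log\log n/\log n)$.
\item If a perfect difference set of order $m$ exists, then $\lim_{n\to\infty}E(n,m)=\Phi(m)$.
\item If no such set exists, then $\liminf_{n\to\infty}E(n,m)>\Phi(m)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:ext} is proved in Appendix~\ref{app:ext}, from the next two propositions. The first replaces the $n$ given numbers by only $m+1$ points of the unit circle.

\begin{proposition}\label{prop:points}
Assume that $|z_j|\geq1$ for all $j$, and that $|s_k|\leq M\leq m+2$ for $1\leq k\leq N$. Then there are $x_0,\ldots,x_m\in\T$ such that $y_k=|x_0^k+\cdots+x_m^k|$ satisfies
\begin{equation}\label{points}
 \av{y^2}\leq M\av{y}+O\Big(\frac{\log\log N}{\log N}\Big).
\end{equation}
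\end{proposition}

The proof is given in Appendix~\ref{app:points}. The ratio $\av{y^2}/\av{y}$ is smallest when the $x_j$ come from a perfect difference set. The second proposition shows that such a set can in turn be used to build the $z_j$.

\begin{proposition}\label{prop:construction}
Assume that a perfect difference set of order $m$ exists, and let $\epsilon>0$. For all large $n$ there are $z_1,\ldots,z_n$ with $|z_j|>1$ such that
\[
 \big||s_k|-\Phi(m)\big|\leq\epsilon\quad\mbox{for }1\leq k\leq n+m .
\]
\end{proposition}

Proposition~\ref{prop:construction} is proved in Appendix~\ref{app:construction}. Since $E(n,m)$ is nondecreasing in $m$, Singer's theorem and the prime number theorem give the following.

\begin{corollary}\label{cor:prime}
If $m=1$ or $m$ is a prime power, then $E(n,m)\to\Phi(m)$. For any $m\geq1$, all limit points of $E(n,m)$ lie in $[\Phi(m),\Phi(m')]$, where $m'$ is the least prime power with $m'\geq m$. In particular they are $(1+o(1))\sqrt m$ as $m\to\infty$.
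\end{corollary}

\subsection{Numbers on the unit circle}

Here the answer does not depend on the arithmetic of $m$.

\begin{theorem}\label{thm:circle}
For all fixed $\ell\geq0$ and $m\geq0$,
\[
 \lim_{n\to\infty}U_\ell(n,m)=m+1 .
\]
\end{theorem}

The proof, in Appendix~\ref{app:circle}, again rests on two propositions. Both concern a sequence of systems $z_1,\ldots,z_n\in\T$ with $n\to\infty$. The first says that free power sums cannot be large.

\begin{proposition}\label{prop:free}
If $\max_{\ell<k\leq n}|s_k|$ stays bounded, then so does $\max_{1\leq k\leq\ell}|s_k|$.
\end{proposition}

This is proved in Appendix~\ref{app:free}. The second describes the possible limits.

\begin{proposition}\label{prop:measure}
Assume that $\max_{1\leq k\leq n+m}|s_k|$ stays bounded, and that $s_k\to\sigma_k$ for every fixed $k\geq1$. Then there is a finite real measure $\nu$ on $\T$ with
\[
 \nu(\T)=-(m+1),\qquad \int e^{-ik\theta}\,d\nu(\theta)=\sigma_k\quad(k\geq1),
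\]
which is nonnegative outside a finite set.
\end{proposition}

The proof can be found in Appendix~\ref{app:measure}. A system of $n$ points has $m+1$ points fewer than a regular $(N+1)$-gon. Proposition~\ref{prop:measure} says that this deficit cannot be spread along the circle, but has to collect at finitely many places.

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the Fej\'er kernel bound}
For $|z_j|=1$, positivity of the Fej\'er kernel gives~\cite[Ch.~5]{montgomery}
\begin{equation}\label{fejer}
 \max_{1\leq k\leq N}|s_k|^2\geq\frac{n(N+1-n)}{N}.
\end{equation}
For $N=n+m$ the right side tends to $m+1$. The resulting bound compares with the true limits as follows:
\[
\begin{array}{l|ccccc}
 m & 1&2&3&4&5\\ \hline
 \sqrt{m+1} & 1.414&1.732&2&2.236&2.449\\
 \lim E(n,m) & 1.5&1.828&2.098&2.333&2.545\\
 \lim U_\ell(n,m) & 2&3&4&5&6
\end{array}
\]
Thus (\ref{fejer}) is too small by a factor $\sqrt{m+1}$ in this range. It is not reached even if the numbers may leave the circle.

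For $N=n^2-n$, on the other hand, (\ref{fejer}) can be an equality. Andersson~\cite{and06} showed that this happens exactly when a perfect difference set of order $n-1$ exists. That is the earlier result closest to Theorem~\ref{thm:ext}. There the difference set gives the $z_j$ themselves. Here its size does not depend on $n$, and it locates the singularities of a generating function.

\subsection{Relation to earlier methods}
Truncations of (\ref{newton}) were used for lower bounds by Atkinson~\cite{atkinson}, and also in~\cite{lyz}. Bir\'o~\cite{biro} built systems with small power sums by prescribing the $s_k$ and estimating coefficients of binomial type. Appendix~\ref{app:construction} follows that plan, using Darboux's method~\cite{flajolet}. The additional difficulty is that all the roots must be located, for which we use an argument of Enestr\"om--Kakeya type.

Lemma~\ref{lem:halasz} below is a crude version of Hal\'asz's theorem for power series, in the form studied by Granville, Harper and Soundararajan~\cite{ghs}. We apply it at a system of weighted Fekete points. Bounding a first absolute moment by a polynomial of degree four, as in Appendix~\ref{app:ext}, is a device known from the theory of projection constants~\cite{konig}.

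\section{Applications}\label{sec:applications}

\subsection{The problem of Erd\H{o}s}
Taking $\ell=m$ in Theorem~\ref{thm:circle} gives
\[
 \lim_{n\to\infty}\ \min_{|z_j|=1}\ \max_{m+1\leq k\leq m+n}|s_k|=m+1 .
\]
This is the range of exponents in Tur\'an's first main theorem~\cite{turan}, whose general lower bound is exponentially small in $n$. The case $m=1$ is Erd\H{o}s's problem on the unit circle, and the constant is $2$. For $|z_j|\geq1$, Corollary~\ref{cor:prime} shows that the minimum in his problem is at most $3/2+o(1)$. For large $n$, optimal systems therefore do not lie on the circle.

\subsection{Coherence of Vandermonde frames}
Let ${\bf V}$ be the $n\times(N+1)$ matrix with entries $n^{-1/2}z_j^k$, where $z_j\in\T$ and $0\leq k\leq N$. Its coherence, the largest modulus of an inner product of two different columns, is $n^{-1}\max_{1\leq k\leq N}|s_k|$. By Theorem~\ref{thm:circle}, the least coherence of such a matrix with $n+d$ columns is $(d+o(1))/n$. The Welch bound~\cite{welch} only gives $(\sqrt d+o(1))/n$. Deleting any $d$ rows from a Fourier matrix is asymptotically optimal, and nodes off the grid give no first order gain.

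\subsection{Equal weight quadrature}
The error of the rule $f\mapsto n^{-1}\sum_jf(z_j)$ on the function $z^k$, $k\geq1$, is $s_k/n$. Hence every equal weight rule with $n$ nodes on the circle has an error of at least $(m+1-o(1))/n$ on some monomial of degree at most $n+m$, and this is sharp.

\section{Conclusion and further directions}
We have found the sharp constant for $n+m$ power sums on the unit circle for every fixed $m$. For numbers of modulus at least one, we have found it whenever $m$ is the order of a perfect difference set, and shown that the formula fails for all other $m$.

Two constants remain undetermined. One is the value for those other $m$, such as $m=6$, where we have not proved that $E(n,m)$ converges. The other is the constant in Erd\H{o}s's problem for $|z_j|\geq1$, where Proposition~\ref{prop:free} is not available. It would also be interesting to know how fast $m$ may grow with $n$ before the conclusion of Theorem~\ref{thm:circle} fails. Our proof uses compactness and gives no rate.

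\appendices

\section{The proof of Proposition~\ref{prop:points}}\label{app:points}

\begin{lemma}\label{lem:halasz}
Let $F(t)=\exp(\sum_{k=1}^Nc_kt^k/k)=\sum_{k\geq0}f_kt^k$, where $|c_k|\leq C$, and let $\|F\|=\max_{\T}|F|$. Then
\[
 N|f_N|\leq C\big(1+2C(2+\log_2N)\big)\|F\| .
\]
\end{lemma}

{\bf Proof:} Put $c_i=0$ for $i>N$. Differentiation gives
\begin{equation}\label{rec}
 kf_k=\sum_{i=1}^kc_if_{k-i}.
\end{equation}
So for $k\leq K$, the number $kf_k$ is the coefficient of $t^k$ in $F(t)\sum_{i\leq K}c_it^i$. By Parseval's identity, $\sum_{k\leq K}k^2|f_k|^2\leq C^2K\|F\|^2$. The Cauchy--Schwarz inequality then gives
\[
 \sum_{K/2<k\leq K}|f_k|\leq2C\|F\| .
\]
Sum this over $K=2^i$, $0\leq i\leq\lceil\log_2N\rceil$, add $f_0=1\leq\|F\|$, and use (\ref{rec}) with $k=N$. \done

\medskip
For $x_0,\ldots,x_m\in\T$ write $T_k=\sum_jx_j^k$. Choose these points so as to maximize
\[
 {\cal E}=-\sum_{k=1}^N\frac1k\Big(\re(s_kT_k)+\frac12|T_k|^2\Big),
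\]
and define
\[
 F_j(t)=\exp\Big(-\sum_{k=1}^N\Big(s_k+\sum_{i\neq j}\bar x_i^k\Big)\frac{t^k}{k}\Big).
\]
As a function of $x_j$ alone, ${\cal E}$ equals $\log|F_j(x_j)|$ plus a constant. By maximality, $|F_j(x_j)|=\|F_j\|$ for every $j$.

By (\ref{newton}), $F_j$ agrees up to and including degree $N$ with
\[
 P(t)\prod_{i\neq j}(1-\bar x_it).
\]
This polynomial has degree $n+m=N$, and its leading coefficient has modulus $|z_1\cdots z_n|\geq1$. Lemma~\ref{lem:halasz} with $C=2m+2$ therefore gives
\[
 \log|F_j(x_j)|\geq\log N-\log\log N-O(1).
\]
On the other hand, with $y_k=|T_k|$,
\[
 \sum_{j=0}^m\log|F_j(x_j)|=-\sum_{k=1}^N\frac{\re(s_kT_k)+|T_k|^2-d}{k}
 \leq H_N\big(M\av y-\av{y^2}+d\big).
\]
Since $H_N=\log N+O(1)$, the two estimates together give (\ref{points}). \done

\section{The proof of Proposition~\ref{prop:construction}}\label{app:construction}

We construct a power series with the required logarithmic derivative, adjust it so that its coefficients of degree $n+1,\ldots,n+m$ vanish, and locate the zeros of its partial sum.

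\subsection{The series}
Let $x_0,\ldots,x_m$ be distinct $v$-th roots of unity satisfying (\ref{flat}), and let $\zeta$ run over the $m^2$ remaining $v$-th roots of unity. Put
\[
 \beta=\frac1{q(q+1)},\qquad \tau_k=\sum_jx_j^k-\beta\sum_\zeta\zeta^k .
\]
If $v\nmid k$, then $\tau_k=(1+\beta)\sum_jx_j^k$, which has modulus $(1+\beta)q=\Phi(m)$. If $v\mid k$, then $\tau_k=d-\beta m^2=\Phi(m)$. So $|\tau_k|=\Phi(m)$ for all $k$.

Fix $c\in(1,2)$ with $(c-1)\Phi(m)\leq\epsilon/2$, and let
\[
 G_0(t)=\prod_j(1-x_jt)^{-c}\prod_\zeta(1-\zeta t)^{c\beta}=\exp\Big(c\sum_{k\geq1}\frac{\tau_k}{k}t^k\Big).
\]
Let $A_j^0\neq0$ be the value of $(1-x_jt)^cG_0(t)$ at $t=\bar x_j$, and put $\omega_j=\prod_{i\neq j}(x_j-x_i)^{-1}$. Lagrange interpolation gives
\begin{equation}\label{lagrange}
 \sum_j\frac{\omega_j}{w-x_j}=\prod_j\frac1{w-x_j},\qquad
 \sum_j\omega_jx_j^l=0\quad(0\leq l<m).
\end{equation}

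For $u=(u_0,\ldots,u_m)$ in the polydisc ${\cal D}=\{|u_j|\leq|\omega_j|/2\}$, define, with principal logarithms,
\[
 \eta_j=\log\frac{\omega_j\bar x_j^{\,n+1}}{A_j^0}+\log\Big(1+\frac{u_j}{\omega_j}\Big).
\]
The $\eta_j$ are continuous in $u$, and are bounded independently of $n$ and $u$. We can therefore fix an integer $K$ such that $\sum_j|\eta_j|\leq\epsilon H_K/2$ for all $n$ and $u$. Put
\[
 h(t)=\frac1{H_K}\sum_j\eta_j\sum_{k=1}^{vK}\frac{(x_jt)^k}{v\lceil k/v\rceil},\qquad
 G(t)=G_0(t)e^{h(t)}=\sum_{k\geq0}g_kt^k .
\]
The coefficients $h_k$ of $h$ satisfy
\begin{equation}\label{hk}
 k|h_k|\leq\epsilon/2 .
\end{equation}
Summing over blocks of $v$ consecutive values of $k$ shows that $h(\bar x_j)=\eta_j$. Hence near $\bar x_j$ we have
\[
 G(t)=(1-x_jt)^{-c}\big(A_j+B_j(1-x_jt)+O(|1-x_jt|^2)\big),
\]
where $B_j=O(1)$ and
\begin{equation}\label{Aj}
 A_j=A_j^0e^{\eta_j}=(\omega_j+u_j)\bar x_j^{\,n+1}.
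\end{equation}
In this appendix, implied constants may depend on $m$, $c$ and $K$, but not on $n$ or $u$.

\subsection{The coefficients}
Let $a_k$ and $b_k$ be the Taylor coefficients of $(1-t)^{-c}$ and $(1-t)^{1-c}$. As $1<c<2$, the $b_k$ are positive and decrease from $b_0=1$. Moreover,
\begin{equation}\label{ab}
 a_k=b_0+\cdots+b_k\sim\frac{k^{c-1}}{\Gamma(c)},\qquad \frac{b_k}{a_k}=\frac{c-1}{k+c-1}.
\end{equation}
We claim that, with $\delta=\min(2-c,c\beta)>0$,
\begin{equation}\label{darboux}
 g_k=\sum_j(A_ja_k+B_jb_k)x_j^k+O\big((k+1)^{-1-\delta}\big).
\end{equation}
To see this, cut the disc $|t|\leq2$ radially outwards from each $v$-th root of unity. The function
\[
 G(t)-\sum_j\big(A_j(1-x_jt)^{-c}+B_j(1-x_jt)^{1-c}\big)
\]
is analytic and bounded in the cut disc, and its jump across each cut is $O((|t|-1)^\delta)$. By Cauchy's formula its $k$-th coefficient is
\[
 O\Big(2^{-k}+\int_0^1r^\delta(1+r)^{-k-1}dr\Big)=O\big((k+1)^{-1-\delta}\big),
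\]
which proves (\ref{darboux}).

From (\ref{Aj})--(\ref{darboux}) we get
\[
 \frac{g_{n+1+l}}{a_n}=\sum_j(\omega_j+u_j)x_j^l+\rho_l(u)\qquad(0\leq l\leq m),
\]
where the $\rho_l$ are continuous on ${\cal D}$ and are $O(1/n)$. The Vandermonde matrix ${\bf X}=(x_j^l)_{l,j}$ is invertible. For large $n$, the map $u\mapsto-{\bf X}^{-1}\rho(u)$ sends ${\cal D}$ into itself, so by Brouwer's theorem it has a fixed point. We use this $u$ from now on. It satisfies $u=O(1/n)$, and (\ref{lagrange}) gives
\[
 g_{n+1}=\cdots=g_{n+m}=0 .
\]

Let $z_1,\ldots,z_n$ be the roots of the monic polynomial
\[
 Q_n(w)=\sum_{k=0}^ng_kw^{n-k}.
\]
Then $\prod_j(1-z_jt)=\sum_{k\leq n}g_kt^k$ agrees with $G$ up to and including degree $N$. By (\ref{newton}), $s_k=-c\tau_k-kh_k$ for $1\leq k\leq N$. In view of (\ref{hk}) and the choice of $c$, these power sums have the required size. It remains to show that, for large $n$, the polynomial $Q_n$ has no zero with $|w|\leq1$.

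\subsection{The zeros}
For $|\xi|\leq1$ put
\[
 R_n(\xi)=\sum_{k=0}^na_k\xi^{n-k},\qquad R_n^*(\xi)=\sum_{k=0}^nb_k\xi^{n-k}.
\]
Summation by parts and the monotonicity of $b_k$ give
\begin{equation}\label{Rstar}
 |R_n^*(\xi)|\leq\min\big(a_n,\,2/|1-\xi|\big)
\end{equation}
and
\begin{equation}\label{R}
 (1-\xi)R_n(\xi)=a_n-\xi R_n^*(\xi)=\sum_{k=0}^nb_k(1-\xi^{n+1-k}).
\end{equation}

\begin{lemma}\label{lem:R}
Let $|\xi_n|\leq1$ and $\xi_n\to\xi$. If $\xi\neq1$, then $R_n(\xi_n)/a_n\to1/(1-\xi)$. If $\xi=1$, then $|R_n(\xi_n)|/a_n\to\infty$.
\end{lemma}

{\bf Proof:} The first statement follows from (\ref{Rstar}) and (\ref{R}), since $a_n\to\infty$. For the second, it is enough to treat subsequences of the following two kinds.

Suppose that $n|1-\xi_n|\to\infty$. Every term of the last sum in (\ref{R}) has nonnegative real part, and $b_k\geq b_n$. So for large $n$,
\[
 |1-\xi_n||R_n(\xi_n)|\geq b_n\Big(n+1-\frac2{|1-\xi_n|}\Big)\geq\frac{nb_n}2 .
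\]
Since $nb_n/a_n\to c-1>0$ and $\xi_n\to1$, the claim follows.

Suppose instead that $n(1-\xi_n)\to\lambda$, so that $\re\lambda\geq0$. By dominated convergence,
\[
 \frac{R_n(\xi_n)}{na_n}\to I(\lambda)=\int_0^1(1-r)^{c-1}e^{-\lambda r}dr .
\]
We have $I(0)>0$. For $\lambda\neq0$, the number
\[
 \lambda I(\lambda)=(c-1)\int_0^1(1-r)^{c-2}(1-e^{-\lambda r})dr
\]
has positive real part. Thus $I(\lambda)\neq0$, and the claim follows again. \done

\medskip
The errors in (\ref{darboux}) are summable, so for $|w|\leq1$,
\begin{equation}\label{Q}
 Q_n(w)=\sum_j(\omega_j+u_j)\bar x_jR_n(\bar x_jw)+\sum_jB_jx_j^nR_n^*(\bar x_jw)+O(1).
\end{equation}
Suppose that $Q_n(w_n)=0$ with $|w_n|\leq1$ for infinitely many $n$. Pass to a subsequence with $w_n\to w$, and divide (\ref{Q}) by $a_n$. If $w=x_j$ for some $j$, then the $j$-th term of the first sum tends to infinity by Lemma~\ref{lem:R}, while all other terms stay bounded. If $w$ is none of the $x_j$, then Lemma~\ref{lem:R}, (\ref{Rstar}) and (\ref{lagrange}) give
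\[
 \frac{Q_n(w_n)}{a_n}\to\sum_j\frac{\omega_j}{x_j-w}=-\prod_j\frac1{w-x_j}\neq0 .
\]
Both cases contradict $Q_n(w_n)=0$. Hence $|z_j|>1$ for all $j$ when $n$ is large. \done

\section{The proof of Theorem~\ref{thm:ext}}\label{app:ext}

\subsection{The lower bound}
By (\ref{trivial}), we need only consider systems for which $M=\max_{1\leq k\leq N}|s_k|$ is at most $m+2$. Take $x_j$ and $y_k$ from Proposition~\ref{prop:points}, and put
\[
 X_k=y_k^2-d=\sum_{i\neq j}(x_i\bar x_j)^k .
\]
When $X_k^2$ is expanded, the $dm$ products of a term with its own conjugate are equal to $1$. Applying (\ref{young}) to the other products, and to the terms of $X_k$, we get
\begin{equation}\label{moments}
 \av X\geq-O(1/\log N),\qquad \av{X^2}-dm\geq-O(1/\log N).
\end{equation}

Let
\[
 W(y)=(y-q)^2(d-y)(y+d+2q),\qquad B=1+m(d+2q).
\]
On $[0,d]$ the polynomial $W$ is nonnegative, and it vanishes only at $q$ and $d$. With $e=d(d+2q)$ we have
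\[
 W(y)=-y^4+(e+3m)y^2-2q(d+q)^2y+me .
\]
Since $d=q^2+1$, we also have $me+d^2-dm=dB$ and $e+3m-2d+B=2q(q+1)(d+q)$. Therefore
\begin{equation}\label{identity}
 2q(q+1)(d+q)\big(y_k^2-\Phi(m)y_k\big)=W(y_k)+(X_k^2-dm)+BX_k .
\end{equation}
Averaging (\ref{identity}) and using (\ref{moments}) gives
\[
 \av{y^2}\geq\Phi(m)\av y-O(1/\log N).
\]
Also $\av y\geq\av{y^2}/d\geq1-o(1)$. Comparison with (\ref{points}) proves part 1). Part 2) follows from part 1) and Proposition~\ref{prop:construction}.

\subsection{The case of equality}
To prove part 3), assume that $M\to\Phi(m)$ along some sequence of systems with $n\to\infty$. We must produce a perfect difference set.

By (\ref{points}), the average of the left side of (\ref{identity}) is at most $o(1)$. Each of the three terms on the right has average at least $-o(1)$. Hence
\begin{equation}\label{equality}
 \av{W(y)}\to0,\qquad\av{y^2}\to d .
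\end{equation}

We first show that for every fixed $\delta\in(0,1)$,
\begin{equation}\label{uniform}
 \max_{1\leq l\leq N^{1-\delta}}W(y_l)\to0 .
\end{equation}
Fix $\epsilon>0$. Let ${\cal B}$ be the set of $k\geq1$ with $\max_j|x_j^k-1|\leq\epsilon$, and let $J=J(d,\epsilon)$ be as in Lemma~\ref{lem:dirichlet}. For $k\in{\cal B}$ we have $|y_{k+l}-y_l|\leq d\epsilon$, so $W(y_{k+l})\geq W(y_l)-C\epsilon$, where $C$ depends only on $m$. The $i$-th element of ${\cal B}$ is at most $iJ$. So for $l\leq N^{1-\delta}$,
\[
 \sum_{k\in{\cal B},\ k+l\leq N}\frac1{k+l}\ \geq\sum_{1\leq i\leq(N-l)/J}\frac1{iJ+l}\ \geq\ \frac1J\log\frac N{J+l}\ \geq\ \Big(\frac\delta J-o(1)\Big)H_N .
\]
As $W\geq0$, the first limit in (\ref{equality}) shows that the maximum in (\ref{uniform}) is at most $C\epsilon+o(1)$. This proves (\ref{uniform}). In other words, every $y_l$ with $l\leq N^{1-\delta}$ is within $o(1)$ of $q$ or of $d$, uniformly in $l$.

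Pass to a subsequence along which $x_j/x_0\to\xi_j$ for all $j$. Then $\xi_0=1$, and $|\sum_j\xi_j^l|\in\{q,d\}$ for all $l\geq1$. By Lemma~\ref{lem:dirichlet} the value $d$ occurs, and it occurs exactly when all $\xi_j^l$ equal $1$. So $(\xi_0,\ldots,\xi_m)$ has some finite order $h$ in $\T^d$, and
\begin{equation}\label{pattern}
 \Big|\sum_j\xi_j^l\Big|=\begin{cases}d,&h\mid l,\\ q,&h\nmid l.\end{cases}
\end{equation}

Since $(x_j/x_0)^h\to1$, we have $y_{l+h}-y_l\to0$ uniformly in $l$. By (\ref{uniform}), and because $q<d$, the sequence $y_l,y_{l+h},y_{l+2h},\ldots$ cannot pass from a neighbourhood of one of these values to a neighbourhood of the other while its index is at most $N^{1-\delta}$. Thus $y_l$ is within $o(1)$ of the right side of (\ref{pattern}), uniformly for $l\leq N^{1-\delta}$. The remaining indices have logarithmic weight $\delta+o(1)$, and $\delta$ is arbitrary. The second limit in (\ref{equality}) now gives
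\[
 d=\frac{d^2+(h-1)m}{h},
\]
so $h=d^2-m=v$. The $\xi_j$ are therefore $v$-th roots of unity satisfying (\ref{flat}), and they define a perfect difference set of order $m$. \done

\section{The proof of Proposition~\ref{prop:free}}\label{app:free}

Write $z_j=e^{i\theta_j}$, define $s_k$ by (\ref{sums}) for all integers $k$, and let
\[
 p(\theta)=\sum_{0<|k|\leq\ell}s_ke^{-ik\theta}.
\]
This is a real trigonometric polynomial with mean zero. We must show that it stays bounded. In this appendix and the next, $\int$ without a measure denotes the mean value over the circle.

Fix a trigonometric polynomial $w\geq0$ of degree $r$. Implied constants may depend on $w$, on $\ell$, and on the assumed bound. Put $\gamma_k=\sum_jw(\theta_j)z_j^k$. Expanding $w$ and using the hypothesis, we find that
\[
 \gamma_k=\int w\,(n+p)\,e^{ik\theta}+O(1)\qquad(|k|\leq n-r).
\]
The integral is $O(n)$, and it vanishes for $|k|>r+\ell$. By Parseval's identity, for large $n$,
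\[
 \sum_{|k|\leq n-r}|\gamma_k|^2=\int w^2(n+p)^2+O(n).
\]
For a lower bound, insert the weights $1-|k|/(n-r)$ and expand the squares. Since $w$ and the Fej\'er kernel are nonnegative, the off-diagonal terms may be dropped. This gives
\[
 \sum_{|k|\leq n-r}|\gamma_k|^2\geq(n-r)\sum_jw(\theta_j)^2=n\int w^2(n+p)+O(n).
\]
It follows that
\begin{equation}\label{local}
 \int w^2\,p\,(n+p)\geq-O(n).
\end{equation}

Suppose that $a=\max|p|\to\infty$ along a subsequence. As $a\leq2\ell n$, we may assume that $a/n\to\alpha\geq0$, and that $p/a$ converges uniformly to a real trigonometric polynomial $p^*\neq0$ with mean zero. Dividing (\ref{local}) by $na$ gives $\int w^2p^*(1+\alpha p^*)\geq0$. Since $w\geq0$ is arbitrary, $p^*(1+\alpha p^*)\geq0$ everywhere. But $p^*$ is continuous and changes sign, so it takes negative values arbitrarily close to $0$. This is a contradiction. \done

\section{The proof of Proposition~\ref{prop:measure}}\label{app:measure}

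Moving each $z_j$ along the circle by at most $n^{-3}$ changes $s_1,\ldots,s_N$ by $O(1/n)$. We may therefore assume that the $z_j$ are distinct. Let $C$ be a bound for $|s_k|$, $1\leq k\leq N$. Define $\nu$, at first only as a distribution, by the Fourier series
\[
 -(m+1)+2\re\sum_{k\geq1}\sigma_ke^{ik\theta},
\]
whose coefficients are bounded.

\subsection{A Blaschke product}
Put
\[
 S(t)=\sum_{k\geq1}s_kt^k=-\frac{tP'(t)}{P(t)},\qquad D=nP-tP'=(n+S)P,\qquad f=\frac S{n+S}=-\frac{tP'}D .
\]
We have $2S+n=\sum_j(1+z_jt)/(1-z_jt)$. So $\re S>-n/2$ in the open disc, and $\re S=-n/2$ on $\T$ away from the zeros of $P$. Those zeros are simple. Consequently $D$ has no zeros in the closed disc, and $f$ is analytic there.

On $\T$ we have $S=-(n+\bar S)$, and $P/\bar P$ is a constant multiple of $t^n$. Hence $f=\kappa t^n\bar D/D$ on $\T$, with a constant $\kappa$ of modulus one. We can thus write
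\[
 e^{-i(N+1)\theta}f(e^{i\theta})=e^{i\varphi(\theta)}
\]
with $\varphi$ real and smooth. If $-tD'/D=\sum_{k\geq1}r_kt^k$, then
\[
 \varphi'(\theta)=-(m+1)+2\re\sum_{k\geq1}r_ke^{ik\theta}.
\]

Up to degree $N$, the coefficients of $S/n$ are dominated in modulus by those of $Y=(C/n)\,t/(1-t)$. We have $D=nP(1+S/n)$, and comparison of $\log(1+S/n)$ with $-\log(1-Y)$ gives
\[
 |r_k-s_k|\leq(1+C/n)^k-1\qquad(k\leq N).
\]
So $r_k\to\sigma_k$ for fixed $k$, and $|r_k|\leq C+e^C$ for $k\leq n$. For $k>n$ we have $|r_k|\leq n<k$, since $r_k$ is a power sum of at most $n$ numbers in the unit disc. It follows that
\begin{equation}\label{weak}
 \varphi'\to\nu\quad\mbox{in the sense of distributions.}
\end{equation}

\subsection{The exceptional set}
Let $g$ be the Taylor polynomial of $f$ of degree $N$. Comparison of $f$ with $Y/(1-Y)$ shows that the $k$-th coefficient of $g$ has modulus at most $(C/n)(1+C/n)^{k-1}=O(1/n)$. Hence
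\begin{equation}\label{g}
 \int|g|^2=O(1/n),\qquad\max_\T|g'|=O(n).
\end{equation}
By the second bound, each point of $\T$ where $|g|\geq1/2$ is the centre of an arc of length $c_0/n$ on which $|g|\geq1/4$, for a constant $c_0\in(0,1)$. By the first bound, a maximal $1/n$-separated set of such points has a bounded number of elements. Pass to a subsequence along which these elements converge, and let $Z$ be the finite set of their limits. If $I$ is a closed arc disjoint from $Z$, then $|g|<1/2$ on $I$ for all large $n$.

\subsection{Positivity outside the exceptional set}
Fix such an arc $I$. The function $\chi=(f-g)/t^{N+1}$ is analytic on the closed disc, and
\begin{equation}\label{chi}
 \chi=e^{i\varphi}(1-g/f)\quad\mbox{on }\T .
\end{equation}
Let $L=\log|\chi|$ on $I$, and $L=\max(\log|\chi|,0)$ on the rest of $\T$. Since $|f|=1$, we have $|L|\leq2|g|$ on all of $\T$. Let $\Omega$ be the analytic function in the disc whose real part is the Poisson integral of $L$, with $\Omega(0)$ real. Its imaginary part on $\T$ is the conjugate function $\tilde L$. By (\ref{g}),
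\[
 \|\tilde L\|_2\leq\|L\|_2=O(n^{-1/2}).
\]

The function $\chi e^{-\Omega}$ is bounded and analytic in the disc, and its boundary values have modulus at most $1$. So it has modulus at most $1$ in the disc. It continues analytically across the interior of $I$, where its modulus is $1$. The outward radial derivative of its logarithmic modulus is therefore nonnegative there. By the Cauchy--Riemann equations, its argument is nondecreasing on the interior of $I$.

By (\ref{chi}), this argument is
\[
 \varphi+\arg(1-g/f)-\tilde L ,
\]
where the principal value satisfies $|\arg(1-g/f)|\leq2|g|$ on $I$. So on $I$, the function $\varphi$ differs from a nondecreasing function by a function whose $L^2$ norm is $O(n^{-1/2})$. For a smooth $w\geq0$ supported in the interior of $I$, integration by parts now gives
\[
 \int w\varphi'\geq-O(n^{-1/2})\|w'\|_2 .
\]
By (\ref{weak}) and a partition of unity, $\nu$ is a nonnegative distribution on $\T\setminus Z$. It is therefore given there by a nonnegative Radon measure $\nu_0$.

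\subsection{Behaviour at the exceptional set}
Let $\psi$ be a smooth function supported in $[-1,1]$, with $0\leq\psi\leq1$ and $\psi=1$ near $0$. For small $\epsilon>0$, put
\[
 w_\epsilon(\theta)=1-\sum_{\vartheta\in Z}\psi\big((\theta-\vartheta)/\epsilon\big),
\]
with the differences taken modulo $2\pi$. The sum of the moduli of the Fourier coefficients of $w_\epsilon$ is bounded independently of $\epsilon$. As $\nu$ has bounded Fourier coefficients, $\int w_\epsilon\,d\nu_0=O(1)$. Letting $\epsilon\to0$ shows that $\nu_0$ is finite.

The distribution $\nu-\nu_0$ is supported on $Z$, so it is a finite combination of point masses and their derivatives. Its Fourier coefficients have the form $\sum_{\vartheta\in Z}p_\vartheta(k)e^{-ik\vartheta}$ with polynomials $p_\vartheta$, and they are bounded. If the largest degree were positive, the terms of that degree would give a nontrivial exponential sum tending to $0$ as $k\to\infty$. This is impossible, as such a sum has positive mean square. So only point masses occur, and $\nu$ is a finite real measure with the stated properties. \done

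\section{The proof of Theorem~\ref{thm:circle}}\label{app:circle}

The upper bound is (\ref{trivial}). For the lower bound, suppose that $\max_{\ell<k\leq n+m}|s_k|\leq M$ along a sequence of systems on $\T$ with $n\to\infty$. We must show that $M\geq m+1$.

By Proposition~\ref{prop:free}, the sums $s_1,\ldots,s_\ell$ are bounded too. After passing to a subsequence, $s_k\to\sigma_k$ for every $k$, and $|\sigma_k|\leq M$ for $k>\ell$. Let $\nu$ be the measure from Proposition~\ref{prop:measure}, and write $\nu=\nu_a+\nu_c$, where $\nu_a$ is purely atomic and $\nu_c$ has no atoms. Since $\nu$ is nonnegative outside a finite set, $\nu_c\geq0$. Hence
\[
 \nu_a(\T)\leq\nu(\T)=-(m+1).
\]

Let $\epsilon>0$. Apply Lemma~\ref{lem:dirichlet} to finitely many atoms which carry all but $\epsilon/4$ of the total variation of $\nu_a$. This shows that the integers $k\geq1$ with
\[
 \Big|\int e^{-ik\theta}d\nu_a-\nu_a(\T)\Big|\leq\epsilon
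\]
have positive lower density. By Wiener's lemma~\cite{katznelson}, the Fourier coefficients of a finite measure without atoms tend to zero in mean square. So $|\int e^{-ik\theta}d\nu_c|\leq\epsilon$ for all $k$ outside a set of density zero. Some $k>\ell$ has both properties, and for this $k$,
\[
 M\geq|\sigma_k|\geq m+1-2\epsilon .
\]
Letting $\epsilon\to0$ completes the proof. \done

\begin{thebibliography}{99}
\bibitem{turan} P.~Tur\'an, \emph{On a New Method of Analysis and Its Applications}. New York: Wiley, 1984.
\bibitem{montgomery} H.~L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, CBMS Regional Conference Series 84. Providence, RI: Amer. Math. Soc., 1994.
\bibitem{and07} J.~Andersson, ``Explicit solutions to certain inf max problems from Tur\'an power sum theory,'' \emph{Indag. Math.}, vol.~18, 2007.
\bibitem{fab} J.~Fabrykowski, ``A note on sums of powers of complex numbers,'' \emph{Acta Math. Hungar.}, vol.~62, 1993.
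\bibitem{and96} J.~Andersson, ``On some power sum problems of Tur\'an and Erd\H{o}s,'' \emph{Acta Math. Hungar.}, vol.~70, 1996.
\bibitem{hayman} W.~K. Hayman and E.~F. Lingham, \emph{Research Problems in Function Theory}, fiftieth anniversary ed. Cham: Springer, 2019.
\bibitem{lyz} Y.~Luo, R.~Yang, and K.~Zhu, ``Exterior power sums,'' arXiv:2607.22017, 2026.
\bibitem{twhc} X.~Tan, Q.~Wang, W.~Huang, and K.~Chen, ``Residual bounds for Schur-stable polynomials,'' arXiv:2608.02043, 2026.
\bibitem{singer} J.~Singer, ``A theorem in finite projective geometry and some applications to number theory,'' \emph{Trans. Amer. Math. Soc.}, vol.~43, 1938.
\bibitem{bruck} R.~H. Bruck and H.~J. Ryser, ``The nonexistence of certain finite projective planes,'' \emph{Canad. J. Math.}, vol.~1, 1949.
\bibitem{young} W.~H. Young, ``On a certain series of Fourier,'' \emph{Proc. London Math. Soc.} (2), vol.~11, 1913.
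\bibitem{and06} J.~Andersson, ``On the solutions to a power sum problem,'' arXiv preprint, 2006.
\bibitem{atkinson} F.~V. Atkinson, ``On sums of powers of complex numbers,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol.~12, 1961.
\bibitem{biro} A.~Bir\'o, ``An upper estimate in Tur\'an's pure power sum problem,'' \emph{Indag. Math.}, vol.~11, 2000.
\bibitem{flajolet} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}. Cambridge: Cambridge Univ. Press, 2009.
\bibitem{ghs} A.~Granville, A.~J. Harper, and K.~Soundararajan, ``Mean values of multiplicative functions over function fields,'' \emph{Res. Number Theory}, vol.~1, 2015.
\bibitem{konig} H.~K\"onig and N.~Tomczak-Jaegermann, ``Bounds for projection constants and 1-summing norms,'' \emph{Trans. Amer. Math. Soc.}, vol.~320, 1990.
\bibitem{welch} L.~R. Welch, ``Lower bounds on the maximum cross correlation of signals,'' \emph{IEEE Trans. Inform. Theory}, vol.~20, 1974.
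\bibitem{katznelson} Y.~Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd~ed. Cambridge: Cambridge Univ. Press, 2004.
\end{thebibliography}

\end{document}
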